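\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\VV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\can}{\mathrm{can}}
\newcommand{\RG}{R\Gamma}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\FMP}{FMP}
\DeclareMathOperator{\ob}{ob}
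\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Fourier-Mukai equivalences and canonical lifts]{Fourier-Mukai Equivalences and Canonical Lifts of Calabi-Yau Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Kurama about the Brantner-Taelman canonical lifts of Bloch-Kato $2$-ordinary Calabi-Yau varieties. Over any perfect field of odd characteristic, we prove that every Fourier-Mukai equivalence lifts to the canonical lifts, compatibly with composition, and that every Fourier-Mukai partner of the special fiber comes from exactly one relative partner of the canonical lift. Over an algebraically closed field of characteristic $2$, we prove that an equivalence lifts if and only if it preserves the second Wu class. Hilbert squares of K3 surfaces then give negative answers to both questions in characteristic $2$.
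\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Lieblich and Olsson \cite{LO} studied derived equivalences of K3 surfaces in characteristic $p$ by lifting them to characteristic $0$. For ordinary varieties there is a preferred lift, and one would like every equivalence to extend to it. Kurama proved this for ordinary abelian varieties and K3 surfaces over an algebraically closed field of characteristic $p>2$, and he determined the relative Fourier-Mukai partners of their canonical lifts \cite[Theorems 1.1 and 1.5]{Ku1}.

Canonical lifts exist for a much larger class of varieties. Let $k$ be a perfect field of characteristic $p>0$ and let $W=W(k)$. We call a smooth projective geometrically connected $k$-variety $X$ of dimension $d\geq1$ a \textbf{Serre-Tate variety} if $\omega_X\simeq\OO_X$, the group $H^d_{\text{\'et}}(X_{\bar k},\Z_p)$ is torsion-free, and $X$ is Bloch-Kato $2$-ordinary, that is, $H^*(X,d\OO_X)=H^*(X,d\Omega^1_X)=0$. Under these hypotheses Brantner and Taelman \cite{BT} construct a projective canonical lift $X_{\can}$ over $W$. Kurama asks whether his two theorems hold for all Serre-Tate varieties \cite[Questions 1.9 and 1.10]{Ku1}. We show that the answer to each question is yes if $p$ is odd and no if $p=2$.

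\begin{Th}[Lifting equivalences; \S\ref{ssMain}]\label{MainLift}
Let $X$ and $Y$ be Serre-Tate varieties over a perfect field of characteristic $p>2$. The kernel $E$ of any Fourier-Mukai equivalence between $X$ and $Y$ has a distinguished lift
\[E_{\can}\in\Perf(X_{\can}\times_WY_{\can}),\]
which defines a relative Fourier-Mukai equivalence. On isomorphism classes, the assignment $E\mapsto E_{\can}$ commutes with composition and with transposition of kernels.
\end{Th}

\begin{Rem}
There is no bound on $d$ in terms of $p$ and no further condition on torsion in cohomology. The last assertion shows that the reduction map between the groups of Fourier-Mukai autoequivalences of $X_{\can}/W$ and of $X$ is a split surjection; compare \cite[Remark 1.2]{Ku1}.
\end{Rem}

Taking the Chern classes of $E_{\can}$ extends \cite[Corollary 1.3]{Ku1}:

\begin{Cor}
In Theorem \ref{MainLift}, the classes $c_i(E)\in\mathrm{CH}^i(X\times Y)_{\mathbb Q}$ are specializations of cycles on $X_{\can}\times_WY_{\can}$. In particular they satisfy the $p$-adic variational Hodge conjecture.
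\end{Cor}

We write $\FMP$ for the set of isomorphism classes of smooth projective Fourier-Mukai partners over the indicated base.

\begin{Th}[Partners of canonical lifts; \S\ref{secFMP}]\label{MainFMP}
Let $X$ be a Serre-Tate variety over a perfect field $k$ of characteristic $p>2$. Then reduction modulo $p$ is a bijection
\[\FMP(X_{\can}/W)\longrightarrow\FMP(X/k).\]
\end{Th}

The partners of $X$ are not assumed to be $2$-ordinary here.

Now let $k$ be algebraically closed of characteristic $2$. The \'etale cohomology $H^*(X,\F_2)$ of a Serre-Tate variety is an $\F_2$-form of $H^*(X,\OO_X)$, so it satisfies Poincar\'e duality in dimension $d$. Hence there is a unique \textbf{Wu class} $v_X\in H^2(X,\F_2)$ with
\[v_X\cup z=\Sq^2z\qquad\text{for all }z\in H^{d-2}(X,\F_2).\]
We view it in Hochschild cohomology through $H^2(X,\F_2)\subset H^2(X,\OO_X)\subset\HH^2(X)$.

\begin{Th}[Characteristic $2$; \S\ref{ssMain}]\label{MainTwo}
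Let $E$ be the kernel of an equivalence between Serre-Tate varieties $X$ and $Y$ over an algebraically closed field of characteristic $2$. The following are equivalent:
\begin{enumerate}
\item $E$ lifts to $X_{\can}\times_WY_{\can}$.
\item $E$ lifts to the reduction of this product modulo $4$.
\item The isomorphism $\HH^2(X)\simeq\HH^2(Y)$ induced by $E$ sends $v_X$ to $v_Y$.
\end{enumerate}
These conditions always hold for abelian varieties and in dimension at most $3$.
\end{Th}

\begin{Th}[Counterexamples; Propositions \ref{NoLift}, \ref{NoInj}]\label{MainEx}
Let $S$ be an ordinary K3 surface over an algebraically closed field of characteristic $2$. Its Hilbert square $X=S^{[2]}$ is a Serre-Tate fourfold, and:
\begin{enumerate}
\item Some autoequivalence of $X$ does not lift to $X_{\can}$, even modulo $4$.
\item If $S$ is a quartic containing a line, the map $\FMP(X_{\can}/W)\to\FMP(X/k)$ is not injective.
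\end{enumerate}
\end{Th}

We do not decide whether the map in (2) is always surjective when $p=2$.

The closest earlier result is due to Moore \cite[Proposition 5.1]{Mo2}, who gives a partial answer to Kurama's first question under additional hypotheses on the varieties. He uses a characterization of quasicanonical lifts by rational $p$-adic Hodge theory, which assumes a further torsion-freeness condition. For $p>2d$, Rienks \cite[Corollary 1.6]{Ri} shows that a kernel lifts exactly when its crystalline Chern character lies in the Hodge filtration. For abelian varieties and K3 surfaces this can be checked because the Hodge and slope filtrations of the canonical lift agree, but they need not agree in general \cite[Theorem B]{Mo2}. Deformations are compared across derived equivalences in \cite{Mo1} and \cite{Ku2}. The results on lifting to all orders in \cite[Corollary 1.4]{Mo1} and \cite[Theorem 10.12]{Ku2} assume that there are no global bivector fields.

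Our proof of Theorems \ref{MainLift} and \ref{MainTwo} has three steps. First, we read the Serre-Tate period off topological cyclic homology, on which kernels act. This is in the spirit of the semiregularity map \cite{BF,Pr} and of the $K$-theoretic obstructions of \cite{BEK}. It controls the obstruction to lifting a kernel up to a bivector field, which $2$-ordinarity does not see. Second, we compute the whole obstruction modulo $p^2$ with the cyclotomic Frobenius. This step is a categorical counterpart of the construction of the canonical lift modulo $p^2$ from a Frobenius splitting \cite{AZ}. Third, we show that one equivalence obstructed by a bivector field would produce autoequivalences obstructed at arbitrarily high order, and we rule these out by hard Lefschetz on the generic fiber. The autoequivalence in Theorem \ref{MainEx}(1) is the spherical twist that Addington \cite{Ad} found over $\mathbb C$.

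\subsection*{Organization of the paper}
\S\ref{secKer} collects the formal properties of obstruction classes of kernels. \S\ref{secTC} relates them to periods. Theorems \ref{MainLift} and \ref{MainTwo} are proved in \S\ref{secLift}, Theorem \ref{MainFMP} in \S\ref{secFMP}, and Theorem \ref{MainEx} in \S\ref{secHilb}.

\subsection*{Conventions}
We put $W_n=W/p^n$. A formal lift $\XX$ of $X$ is a compatible system of flat lifts $X_n/W_n$, with $X_1=X$. An \emph{equivalence} $E:X_n\to Y_n$ is a perfect complex on $X_n\times_{W_n}Y_n$ that is invertible under composition of kernels. Any lift of an equivalence is an equivalence \cite[\S2]{Ku1}. On projective $W$-schemes we identify perfect complexes with compatible systems of perfect complexes \cite[Proposition 3.6.1]{Li}.

Cohomology is \'etale, tensor products of complexes are derived, and $(-)^\wedge$ is $p$-completion. For a spectrum $T$ and an abelian group $A$ we write $H^j(T;A)$ for the group of homotopy classes of maps of spectra $T\to A[j]$. A sign $\pm$ depends only on conventions.

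\section{Deformations of kernels}\label{secKer}
In this section all schemes are smooth and proper over their base, with geometrically connected special fiber. Put $\HH^i(X_m)=\Ext^i_{X_m\times X_m}(\OO_\Delta,\OO_\Delta)$. The sheaf $\mathcal{E}xt^j(\OO_\Delta,\OO_\Delta)$ is $\bigwedge^jT$, so there is an edge map
\[\rho:\HH^2(X_m)\longrightarrow H^0(X_m,\textstyle\bigwedge^2T).\]
Exchanging the factors of $X_m\times X_m$ gives an involution $\iota$ of $\HH^i(X_m)$. It acts on $\mathcal{E}xt^j$ by $(-1)^j$, so $\rho\iota=\rho$. An equivalence $E:X_n\to Y_n$ induces isomorphisms $E_*:\HH^i(X_m)\to\HH^i(Y_m)$ for $m\leq n$. Its transpose $E^t:Y_n\to X_n$ is the same complex with the factors exchanged. By Grothendieck duality,
\begin{equation}\label{dagger}
(E^t)^{-1}\simeq E^\vee\otimes\omega_{X_n}[\dim X],
\end{equation}
and this kernel defines the conjugate of the functor $E$ by the duality $D=(-)^\vee$.

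Let $R=W_n$ and let $M$ be a connective $R$-module. A deformation $a$ of $\OO_\Delta$ over the trivial square-zero extension $R\oplus M$ is classified by its connecting map $[a]:\OO_\Delta\to\OO_\Delta\otimes M[1]$. These classes add under composition of kernels.

Fix $1\leq m\leq n$ and lifts $X_{n+m},Y_{n+m}$. We identify $I=p^nW_{n+m}$ with $W_m$ and put $Q=R\oplus I[1]$. Then $W_{n+m}=R\times_QR$ as an animated ring, where one map $R\to Q$ is the inclusion $i$ and the other is a derivation $\partial$. The lift $X_{n+m}$ identifies $\partial^*X_n$ with $X_Q=i^*X_n$, and likewise for $Y$. For an equivalence $E:X_n\to Y_n$ we can therefore write
\begin{equation}\label{defob}
\partial^*E\simeq i^*E\circ a
\end{equation}
with $a$ a deformation of $\OO_\Delta$ over $Q$. We put $\ob_m(E)=[a]\in\HH^2(X_m)$.

\begin{Lemma}\label{Ob}\leavevmode
\begin{enumerate}
\item $E$ lifts to $W_{n+m}$ if and only if $\ob_m(E)=0$. The isomorphism classes of lifts then form a torsor under $\HH^1(X_m)$, which acts by precomposition with lifts of $\OO_\Delta$.
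\item $\ob_m(G\circ E)=\ob_m(E)+E_*^{-1}\ob_m(G)$.
\item $(E^t)_*\,\iota\,E_*=\iota$ and $\ob_m(E^t)=\iota E_*\ob_m(E)$.
\item The reduction of $\ob_m(E)$ modulo $p$ is $\ob_1(E)$. If $n\geq2$ and $E'$ lifts $E$ to $W_{n+1}$, then $\ob_2(E)=j\ob_1(E')$, where $j$ is induced by $p:k\to W_2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By gluing of perfect complexes \cite[\S16.2]{Lu}, a lift is an isomorphism $\partial^*E\simeq i^*E$ that reduces to the identity. This gives (1), since the automorphisms of $E$ are scalars and hence lift. Part (2) follows from \eqref{defob}. For (3), note that $E_*\alpha$ is characterized by acting on the $Y$-side of $E$ as $\alpha$ acts on the $X$-side. Transposing this identity and \eqref{defob} gives the two formulas. Part (4) is naturality in the square-zero extension.
\end{proof}

We also use the standard embedding $H^1(Y,T_Y)\subset\HH^2(Y)$ given by the Atiyah class. It is a complement to $H^2(Y,\OO_Y)$ in $\ker\rho$. A class $w\in H^1(Y,T_Y)$ acts on a perfect complex by the obstruction to deforming that complex in the direction $w$, and translating the lift $Y_{n+1}$ by $w$ changes $E_*\ob_1(E)$ by $\pm w$ \cite{HT}.

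\section{Periods and topological cyclic homology}\label{secTC}
In this section $k$ is algebraically closed, and $X$ and $Y$ are Serre-Tate varieties of dimension $d$.

\subsection{The Serre-Tate period}
By \cite[\S7]{BK} (see also \cite[Proposition 8.11]{BT}), $2$-ordinarity means that
\begin{equation}\label{ord}
\RG(X,\F_p)\otimes_{\F_p} k\simeq\RG(X,\OO),\qquad\RG(X,\Omega^1_{\log})\otimes_{\F_p} k\simeq\RG(X,\Omega^1).
\end{equation}
The $p$-cohomological dimension of $X$ is at most $d$, so $\Lambda=H^d(X,\Z_p)$ is free of rank one. By d\'evissage, every lift $X_n$ satisfies $\RG(X_n,\OO)\simeq\RG(X,\Z_p)\otimes W_n$ and
\[H^d(X_n,\OO)=\Lambda\otimes W_n,\qquad H^d(X,1+p\OO_{X_n})=\Lambda\otimes(1+pW_n).\]
In particular $\omega_{X_n}$ is trivial, by Serre duality. The connecting map of $\OO_{X_n}^\times\to\OO_X^\times$ gives the \textbf{period}
\[c(X_n):\RG(X,\OO_X^\times)^\wedge\longrightarrow\Lambda\otimes(1+pW_n)[1-d].\]

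\begin{Th}[Brantner-Taelman, {\cite[Theorems B, C and \S8]{BT}}]\label{BT}
The period is an equivalence, compatible with varying $n$, from the groupoid of lifts of $X$ over $W_n$ to the space of $\Z_p$-linear maps as above. Over a perfect field the same holds with maps of \'etale sheaves on its spectrum. The canonical lift is the formal lift corresponding to the zero map, and it is projective.
\end{Th}

Thus the periods of $X_{\can}$ come with compatible null-homotopies. These are Galois-invariant when $X$ is obtained by base change from a perfect field to its algebraic closure.

\subsection{Topological cyclic homology}
We write $\TC$ for $p$-completed topological cyclic homology, and use the following facts.
\begin{enumerate}
\item[(T1)] The multiplicative trace maps $K\to\TC\to\THH\to\HH(-/W_n)$ are natural for kernels and for the duality $D$. The last three theories are \'etale sheaves, and are the limits of their Postnikov towers \cite{GH,CM}.
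\item[(T2)] On $X_n$, the map $K\to\TC$ is a $p$-adic equivalence on \'etale stalks \cite{GH,CMM}. On $X$, the sheaf $\pi_j(\TC/p)$ is $\Omega^j_{\log}$, and it maps to $\pi_j\HH=\Omega^j$ by the inclusion \cite{GL}. Also $\TC(k)=\Z_p$.
\item[(T3)] For a nilpotent extension of connective rings, relative $K$-theory and relative $\TC$ agree $p$-adically \cite{DGM}.
\end{enumerate}
By (T2), $\TC(X_n)$ is $(-d)$-connective, and the rank identifies its lowest homotopy group with $\Lambda$. Let $\TC(X_n,X_m)$ be the fiber of $\TC(X_n)\to\TC(X_m)$. By (T3) it is $(1-d)$-connective with lowest group $H^d(X,1+p^m\OO_{X_n})$. The connecting map therefore defines a class
\[\per(X_n)\in H^{2-d}(\TC(X);\Lambda\otimes(1+pW_n)).\]
An equivalence $E:X_n\to Y_n$ identifies the lattices $\Lambda$ of $X$ and $Y$, and we suppress this identification. It is compatible with the maps that $E$ induces on $\HH_{-d}(X_n)=\Lambda\otimes W_n$ and on $\pi_{1-d}\TC(X_n,X)=\Lambda\otimes(1+pW_n)$. For the second group this holds because $E$ is $\TC(W_n)$-linear and $\pi_1\TC(W_n,k)=1+pW_n$.

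For a $W_n$-module $M$ and $\xi\in\Ext^i_{X_n\times X_n}(\OO_\Delta,\OO_\Delta\otimes M)$, cap product and truncation give a map
\[\pair\xi:\HH(X_n/W_n)\xrightarrow{\ \xi\cap\ }\HH(X_n/W_n)\otimes M[i]\longrightarrow\Lambda\otimes M[i-d].\]
We use the same symbol for its pullbacks to $\THH(X_n)$ and $\TC(X_n)$. It is natural in $M\in D(W_n)$ and under equivalences. Duality transports bimodules by transposition, so
\begin{equation}\label{dual}
\pair{\iota\xi}=\pm\pair\xi\circ D.
\end{equation}
The induced pairing $\HH^i(X)\times\HH_{i-d}(X)\to\Lambda\otimes k$ is Serre duality for the complex $L\Delta^*\OO_\Delta$, so it is perfect. The Postnikov filtration gives a map $H^d(X_n,\Omega^2)\to\HH_{2-d}(X_n)$, and on it $\xi\in\HH^2(X_n)$ acts by contraction with $\rho(\xi)$.

A map from a spectrum $T$ to a module over $k$ or $\THH(k)$ extends canonically to $T/p$, because the unit of either ring extends uniquely to $\mathbb S/p$. We use these extensions without comment.

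\begin{Lemma}\label{Span}\leavevmode
\begin{enumerate}
\item The images of $\pi_{2-d}(\TC(X)/p)$ and $H^d(X,\Omega^2)$ span $\HH_{2-d}(X)$.
\item The map $\eta\mapsto\pair\eta$ is a bijection $\HH^1(X)\to H^{1-d}(\TC(X);\Lambda\otimes k)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The map $\TC(X)\otimes_{\Z_p}k\to\HH(X/k)$ has a finite filtration with graded pieces $\RG(\Omega^j_{\log})\otimes k[j]\to\RG(\Omega^j)[j]$. These are equivalences for $j\leq1$ by \eqref{ord}. So the cone is $(2-d)$-connective, and $H^d(\Omega^2)$ surjects onto its $\pi_{2-d}$. This proves (1), and shows that $\pi_{1-d}(\TC(X)\otimes_{\Z_p}k)\simeq\HH_{1-d}(X)$. Maps of spectra from a $(-d)$-connective $\Z$-module to $A[1-d]$ are the same as $\Z$-linear maps, because $\pi_1(\Z\otimes_{\mathbb S}\Z)=0$. Now (2) follows from the perfect pairing.
\end{proof}

\subsection{A variation formula}
Let $R=W_n$ and $Q=R\oplus M$ with $M$ connective. Giving $M$ weight one makes $\Gamma=R\otimes_QR$ a graded algebra, with $R$ in weight zero and $M[1]$ in weight one. Let $e:\Gamma\to M[1]$ be the projection, and define
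\[\tau:\HH(X_Q/R)\longrightarrow\HH(X_Q/R)\otimes_QR=\HH(X_n/R)\otimes\Gamma\xrightarrow{1\otimes e}\HH(X_n/R)\otimes M[1].\]
Informally, $\tau$ takes the coefficient of $d\mu$ for $\mu\in M$. Let $\mathrm{pr}:\HH(X_Q/R)\to\HH(X_n/R)$ be the reduction map, and let $i_*$ be its obvious section.

\begin{Lemma}\label{Cartan}
If $a$ is a deformation of $\OO_\Delta$ over $Q$, then $\tau\circ a_*=\tau\pm([a]\cap-)\circ\mathrm{pr}$.
\end{Lemma}
\begin{proof}
The kernel $a$ acts $\Gamma$-linearly on $\HH(X_n/R)\otimes\Gamma$, and $e$ is a derivation at the augmentation of $\Gamma$. Hence $\tau a_*=\tau+(\tau a_*i_*)\circ\mathrm{pr}$, and it remains to identify $\tau a_*i_*$.

Write $\Perf(X_n)=\Perf(A)$ for a dg algebra $A$ over $R$. Put $B=A\otimes Q$ and $N=A\otimes M[1]$, and view $a$ as an invertible $B$-bimodule. The map $e$ is adjoint to a map of $Q$-bimodules $Q\to M[1]$, which gives a map of $B$-bimodules $\epsilon:B\to N$. Then $\tau$ is the composite $\HH(B)\to\HH(B;N)\to\HH(A;N)$ induced by $\epsilon$. Morita invariance is natural in the coefficients, so $\tau a_*$ is induced in the same way by $a\otimes_B\epsilon\otimes_Ba^{-1}:B\to N$. Hence $\tau a_*i_*$ is induced by the restriction of this map to $A$. By adjunction, this restriction $A\to N$ is obtained by applying $a\otimes_Q-$ to the $Q$-linear map $R\to M[1]$ adjoint to $e$. Up to sign, the latter is the connecting map of $M\to Q\to R$. So the restriction is $\pm[a]$.
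\end{proof}

Suppose that $M=I[s]$ with $I$ discrete and $s\in\{0,1\}$. Write $\TC(X_Q)=\TC(X_n)\oplus\widetilde{\TC}$. By (T3), the sheaf underlying $\widetilde{\TC}$ is $(s+1)$-connective, and its lowest homotopy sheaf $\OO\otimes I$ comes from the units $1+\mu$. The trace of such a unit is $d\log(1+\mu)$, which $\tau$ sends to $\mu$. Therefore
\begin{equation}\label{bottom}
\widetilde{\TC}\text{ is $(s+1-d)$-connective, and $\tau$ is the identity of $\Lambda\otimes I$ on $\pi_{s+1-d}$.}
\end{equation}

Now let $X_{n+m}$, $Q=R\oplus I[1]$ and $\partial$ be as in \S\ref{secKer}. We define
\[\delta_X:\THH(X_n)\xrightarrow{\partial^*}\THH(X_Q)\to\HH(X_Q/R)\xrightarrow{\tau}\HH(X_n/R)\otimes I[2]\to\Lambda\otimes W_m[2-d].\]
This map is $R$-linear, because $\tau$ factors through $-\otimes_QR$.

\begin{Prop}\label{Var}\leavevmode
\begin{enumerate}
\item For an equivalence $E:X_n\to Y_n$ we have $E^*\delta_Y=\delta_X\pm\pair{\ob_m(E)}$ on $\THH(X_n)$.
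\item Up to sign, the pullback of $\delta_X$ to $\TC(X_n)$ is the connecting map
\[\TC(X_n)\to\TC(X_{n+m},X_n)[1]\to\Lambda\otimes W_m[2-d].\]
\end{enumerate}
\end{Prop}
\begin{proof}
The kernel $i^*E$ commutes with $\tau$, so (1) follows from \eqref{defob} and Lemma \ref{Cartan}. The square $W_{n+m}=R\times_QR$ gives a map from the cofiber of $\TC(X_{n+m})\to\TC(X_n)$ to the cofiber $\widetilde{\TC}$ of $i_*$. It is the identity up to sign on the lowest homotopy sheaves, since taking units preserves pullbacks. So (2) follows from \eqref{bottom}.
\end{proof}

\subsection{Rigidifications}
Put $U_n=1+pW_n$ if $p$ is odd, and $U_n=(1+2W_n)/\{\pm1\}$ if $p=2$. For $m\leq n$ the sequence
\begin{equation}\label{U}
0\to W_m\to U_{n+m}\to U_n\to0
\end{equation}
is exact unless $(p,n)=(2,1)$.

\begin{Def}
A \textbf{rigidification} of a formal lift $\XX$ is a system of classes
\[r_n\in H^{1-d}(\TC(X_n);\Lambda\otimes U_n),\]
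compatible with reduction, such that $D^*r_n=-r_n$ and such that $r_n$ induces the projection $\Lambda\otimes(1+pW_n)\to\Lambda\otimes U_n$ on $\pi_{1-d}\TC(X_n,X)$. If $\XX$ and $\YY$ are rigidified, an equivalence $E:X_n\to Y_n$ is \textbf{rigid} if $E^*r_n=r_n$.
\end{Def}

Every equivalence over $k$ is rigid, as $U_1=0$. Rigid equivalences are closed under composition and inversion, and by \eqref{dagger} also under transposition.

\begin{Lemma}\label{Rigid}
The canonical lift has a canonical rigidification. If $p=2$, every formal lift whose periods are induced by one map $\RG(X,\OO^\times)^\wedge\to\Lambda\otimes\{\pm1\}[1-d]$ has a rigidification.
\end{Lemma}
\begin{proof}
In both cases the periods have compatible null-homotopies after projection to $\Lambda\otimes U_n$. These give compatible maps
\[\RG(X,\OO^\times_{X_n}/\{\pm1\})^\wedge\longrightarrow\Lambda\otimes U_n[-d]\]
which induce the projection on $H^d(X,1+p\OO_{X_n})$. The determinant of vector bundles is symmetric monoidal modulo signs, so it defines a map of sheaves of spectra $K\to(\OO^\times/\{\pm1\})[1]$. Duality changes this map to its negative. By (T2) it induces $\det:\TC(X_n)\to\RG(X,\OO^\times_{X_n}/\{\pm1\})^\wedge[1]$, and we let $r_n$ be the composite.
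\end{proof}

\begin{Prop}\label{Step}
Let $\XX,\YY$ be rigidified and let $E:X_n\to Y_n$ be rigid.
\begin{enumerate}
\item If $(p,n)\neq(2,1)$, then $\pair{\ob_m(E)}=0$ on $\TC(X_n)$ for all $m\leq n$.
\item If $\ob_1(E)=0$, then $E$ has a rigid lift to $W_{n+1}$. It is unique up to isomorphism if $(p,n)\neq(2,1)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The classes $r_{n+m}$ and $r_n$ extend to a map from the fiber sequence of $\TC(X_{n+m})\to\TC(X_n)$ to the sequence \eqref{U}, tensored with $\Lambda$ and shifted by $1-d$. On fibers this map is the truncation to $\pi_{1-d}$. By Proposition \ref{Var}(2), the class $\delta_X$ on $\TC(X_n)$ is, up to sign, the Bockstein of $r_n$. The same holds for $Y$. So $E^*\delta_Y=\delta_X$ on $\TC(X_n)$, and we apply Proposition \ref{Var}(1).

(2) Let $E'$ be any lift and put $r=r_{n+1}$. The class $E'^*r-r$ vanishes on $\TC(X_{n+1},X)$. By connectivity it comes from a unique class $b\in H^{1-d}(\TC(X);\Lambda\otimes U_{n+1})$, and $b$ vanishes after projection to $U_n$. So $b$ is in the image of $H^{1-d}(\TC(X);\Lambda\otimes k)$. This also holds for $(p,n)=(2,1)$, where $k\to U_2$ is split surjective. In the other cases the preimage is unique, because $H^{-d}(\TC(X);A)=\Hom(\Lambda,A)$ is exact on groups $A$ killed by a power of $p$. By Lemma \ref{Span}(2), it now suffices to show that
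\[a^*r=r\pm\pair\eta\]
when $a$ is the lift of $\OO_\Delta$ from $W_n$ to $W_{n+1}$ with class $\eta\in\HH^1(X)$.

Put $Q=W_{n+1}\oplus p^nW_{n+1}$ and let $s:Q\to W_{n+1}$ be the sum, which is a ring map. Then $a=s^*a_0$, where $a_0$ is the deformation of $\OO_\Delta$ over $Q$ with $[a_0]=\eta$. So $a_*=s_*a_{0*}i_*$ on $\TC(X_{n+1})$. By \eqref{bottom} we have $r\circ s_*=r\circ\mathrm{pr}+\tau$ on $\TC(X_Q)$, where $\tau$ is followed by truncation. Lemma \ref{Cartan} now gives the formula.
\end{proof}

\section{Lifting equivalences}\label{secLift}
We keep the assumptions of \S\ref{secTC} until \S\ref{ssMain}.

\subsection{The obstruction modulo $p^2$}
Recall that $\pi_*\THH(k)=k[\sigma]$ with $\sigma$ in degree $2$, that $\THH(X)/\sigma=\HH(X/k)$, and that the cyclotomic Frobenius $\varphi$ sends $\sigma$ to a unit of $\pi_*\THH(k)^{tC_p}$ \cite[\S IV.4]{NS}, \cite[\S6]{BMS}. Products and the Connes operator give a map $\Omega^2_X\to\pi_2\THH(\OO_X)$ \cite{He}, and hence a map $H^d(X,\Omega^2)\to\pi_{2-d}\THH(X)$. Let
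\[V(X)\subset\pi_{2-d}\THH(X)\]
be the $k$-span of its image and of the image of $\pi_{2-d}(\TC(X)/p)$. By Lemma \ref{Span}(1), $V(X)$ surjects onto $\HH_{2-d}(X)$.

\begin{Lemma}\label{V}
Every equivalence $X\to Y$ maps $V(X)$ onto $V(Y)$.
\end{Lemma}
\begin{proof}
Let $B=\Lambda\otimes k[-d]$ be the lowest Postnikov truncation of $\THH(X)$. The Frobenius-semilinear map
\[\bar\varphi:\pi_{2-d}\THH(X)\xrightarrow{\varphi}\pi_{2-d}\THH(X)^{tC_p}\longrightarrow\pi_{2-d}B^{tC_p}\]
is natural under equivalences. We show that $V(X)=\ker\bar\varphi$.

On $\TC(X)$ the Frobenius agrees with the canonical map. So $\TC(X)\to B^{tC_p}$ factors through $B^{hC_p}$, and $\pi_{2-d}(B^{hC_p}/p)=0$. Thus $\bar\varphi$ kills $\pi_{2-d}(\TC(X)/p)$.

Next, $\bar\varphi$ factors through the map of sheaves $\THH(\OO_X)\to\OO_X^{tC_p}$. This map is multiplicative and commutes with the Connes operator. It sends a function $f$ to $f^p$, which is killed by the Connes operator because the circle acts trivially on $\OO_X$. So it kills $\Omega^2_X$, and $\bar\varphi$ kills $H^d(X,\Omega^2)$.

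Finally, the kernel of $\pi_{2-d}\THH(X)\to\HH_{2-d}(X)$ is spanned by $\sigma y$, where $y$ generates $\Lambda=\pi_{-d}\TC(X)$. The image of $\varphi(y)$ in $\pi_{-d}B^{tC_p}=\Lambda\otimes k$ is $y\otimes1$, and $\varphi(\sigma)$ is a unit. So $\bar\varphi(\sigma y)\neq0$, and $\ker\bar\varphi$ injects into $\HH_{2-d}(X)$. Since its subspace $V(X)$ surjects, the two are equal.
\end{proof}

For odd $p$ we put $v_X=0$.

\begin{Prop}\label{ModP2}
Let $E:X\to Y$ be an equivalence. Its obstruction with respect to the canonical lifts is $\ob_1(E)=\pm(E_*^{-1}v_Y-v_X)$.
\end{Prop}
\begin{proof}
By Proposition \ref{Var}(1), Lemma \ref{V} and the perfect pairing, it suffices to show that $\delta_X=\pair{v_X}$ on $V(X)$.

Both sides vanish on $H^d(X,\Omega^2)$. For $\pair{v_X}$ this holds because $\rho(v_X)=0$. For $\delta_X$, the map $\pi_*\THH(\OO_X)\to\pi_*\HH(\OO_{X_Q}/k)$ induced by $\partial$ is multiplicative, commutes with the Connes operator, and is the identity on $\pi_0$. So it agrees with $i_*$ on $\Omega^2_X$, and $\tau i_*=0$.

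On $\TC(X)$ we have $\delta_X=\pm\per(X_2)$ by Proposition \ref{Var}(2). If $p$ is odd this class vanishes because $r_2$ exists, and we are done.

Let $p=2$, and let $\mathcal P_n=\tau_{\leq1}K(\OO_{X_n})$ be the sheaf of graded line bundles. The class $\per(X_2)$ is pulled back from the connecting map of
\[(1+2\OO_{X_2})[1]\longrightarrow\mathcal P_2\longrightarrow\mathcal P_1.\]
The unit $\tau_{\leq1}\mathbb S\to\mathcal P_2$ sends the Hopf element to $-1=1+2$. So it induces a map from the sequence $\F_2[1]\to\tau_{\leq1}\mathbb S\to\Z$ to the one above, and a splitting $\mathcal P_1=\Z\oplus\OO_X^\times[1]$. The second summand contributes the period $c(X_2)=0$. The first contributes the $k$-invariant of $\tau_{\leq 1}\mathbb S$, which is $\Sq^2$. Thus $\per(X_2)=\Sq^2\circ\rk$. Since $\Sq^2$ is the only nonzero stable operation of degree $2$ on mod $2$ cohomology, we obtain for $z\in\pi_{2-d}(\TC(X)/2)$
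\[\delta_X(z)=\Sq^2(\rk z)=v_X\cup\rk z=\pair{v_X}(z).\qedhere\]
\end{proof}

\subsection{Eliminating bivector fields}
Let $\XX$ be rigidified and $n\geq2$. For $m\leq n$ put
\[N_m(X_n)=\{\xi\in\HH^2(X_m):\pair\xi=0\text{ on }\TC(X_n)\}.\]
These groups are preserved by equivalences over $W_n$, and by $\iota$ in view of \eqref{dual}. By Proposition \ref{Step}(1) they contain the obstructions of rigid equivalences.

\begin{Lemma}\label{Inflate}
A $\Z$-linear class $b\in H^{2-d}(\TC(X);A)$ that vanishes on $\TC(X_n)$ is zero.
\end{Lemma}
\begin{proof}
We have $b=f\circ\per(X_n)$ for some $f:\Lambda\otimes(1+pW_n)\to A$. Since $r_n$ exists, $\per(X_n)$ vanishes after projection to $\Lambda\otimes U_n$. It remains to see that $f(y\otimes(-1))=0$ when $p=2$, where $y$ generates $\pi_{-d}\TC(X_n)$.

Multiplication by $y$ maps the fiber sequence of $\TC(W_n)\to\TC(k)=\Z_2$, shifted by $-d$, to that of $\TC(X_n)\to\TC(X)$. So $\per(X_n)\circ y$ is $y$ times the first $k$-invariant of $\TC(W_n)$. This $k$-invariant records the image $-1$ of the Hopf element. Hence $b\circ y\in H^2(\Z_2;A)=\Hom(\F_2,A)$ sends $1$ to $f(y\otimes(-1))$. But $b\circ y$ is $\Z$-linear, so it is zero because $\Ext^2_{\Z}=0$.
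\end{proof}

\begin{Lemma}\label{Inj}
For $m=1,2$ the map $\rho$ is injective on $N_m(X_n)$. Consequently $\iota$ is the identity on $N_m(X_n)$.
\end{Lemma}
\begin{proof}
Let $\xi\in N_m(X_n)$ with $\rho(\xi)=0$. If $m=1$, then $\pair\xi=0$ on $\TC(X)$ by Lemma \ref{Inflate}, so $\xi=0$ by Lemma \ref{Span}(1).

Let $m=2$. By the first case, $\xi=j\xi'$ for some $\xi'\in\HH^2(X)$. By Lemma \ref{Inflate} we have $j\pair{\xi'}=0$ on $\TC(X)$. Let $\beta$ denote the Bockstein of $0\to k\to W_2\to k\to0$. Lemma \ref{Span}(2) gives $\eta\in\HH^1(X)$ with $\pair{\xi'}=\beta\pair\eta$. On $\TC(X_n)$ this class equals $\pm\pair{\beta\eta}$. So $\xi''=\xi'\mp\beta\eta$ lies in $N_1(X_n)$, and $j\xi''=\xi$. As $j$ is injective on bivector fields, $\rho(\xi'')=0$. Hence $\xi''=0$ and $\xi=0$. The last assertion follows from $\rho\iota=\rho$.
\end{proof}

The next two lemmas are in conflict unless all obstructions vanish. The first is similar to Minkowski's proof that congruence subgroups are torsion-free.

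\begin{Lemma}\label{Push}
Let $\XX,\YY$ be rigidified, let $n\geq2$, and let $E:X_n\to Y_n$ be rigid with $\ob_1(E)\neq0$. Then there is a rigid autoequivalence $G'$ of $X_{n+1}$ with $\ob_1(G')\neq0$.
\end{Lemma}
\begin{proof}
Put $\xi=\ob_2(E)\in N_2(X_n)$, and consider the rigid autoequivalence $H=E^t\circ E$. By Lemma \ref{Inj}, $\iota$ is the identity on $N_2(X_n)$ and on $N_2(Y_n)$. Lemma \ref{Ob}(2),(3) therefore show that $H_*$ is the identity on $N_2(X_n)$ and that $\ob_2(H)=2\xi$.

Let $G=H^p$ and $u=2$ if $p$ is odd, and let $G=H$ and $u=1$ if $p=2$. Then
\[\ob_2(G)=up\,\xi=u\,j\ob_1(E).\]
So $\ob_1(G)=0$, and $G$ has a rigid lift $G'$ by Proposition \ref{Step}(2). Lemma \ref{Ob}(4) gives $j\ob_1(G')=u\,j\ob_1(E)$. Since $j$ is injective on bivector fields, $\rho\ob_1(G')=u\,\rho\ob_1(E)$. This is nonzero by Lemma \ref{Inj}.
\end{proof}

\begin{Lemma}\label{Lef}
Let $\XX$ be rigidified and projective. For all sufficiently large $n$, every rigid autoequivalence $G$ of $X_n$ has $\ob_1(G)=0$.
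\end{Lemma}
\begin{proof}
Let $L$ be ample on $\XX$, with class $\lambda\in H^1(\XX,\Omega^1)$. By hard Lefschetz on the generic fiber, the map $\lambda^2:H^{d-2}(\XX,\OO)\to H^d(\XX,\Omega^2)$ becomes bijective after inverting $p$. Its source is $H^{d-2}(X,\Z_p)\otimes W$. So there is an integer $e$ such that $p^eH^d(\XX,\Omega^2)$ lies in the $W$-span of the classes $2z\lambda^2$ with $z\in H^{d-2}(X,\Z_p)$.

The only obstruction to lifting $z$ to $\pi_{2-d}\RG(X,\mathbb S)^\wedge$ lies in $H^d(X,\pi_1\mathbb S)$. So $2z$ is the rank of a class $\tilde z\in\pi_{2-d}\TC(X_n)$. The Postnikov filtration is multiplicative, so the trace of $\tilde z\cdot([L]-1)^2$ in $\HH_{2-d}(X_n)$ is the image of $2z\lambda^2\in H^d(X_n,\Omega^2)$.

The class $\xi=\ob_n(G)$ lies in $N_n(X_n)$. Thus contraction with $\rho(\xi)$ kills every $2z\lambda^2$, and Serre duality on $X_n$ gives $p^e\rho(\xi)=0$. If $n>e$, it follows that $\rho(\xi)$ vanishes modulo $p$. Then $\rho\ob_1(G)=0$, and $\ob_1(G)=0$ by Lemma \ref{Inj}.
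\end{proof}

\begin{Prop}\label{All}
Let $\XX,\YY$ be rigidified formal lifts with $\XX$ projective. Every equivalence $X\to Y$ that lifts to $W_2$ extends to a compatible system of rigid equivalences $X_n\to Y_n$. If $p$ is odd, the system is unique up to isomorphism.
\end{Prop}
\begin{proof}
If a rigid equivalence over some $W_n$ with $n\geq2$ had $\ob_1\neq0$, repeated use of Lemma \ref{Push} would contradict Lemma \ref{Lef}. So Proposition \ref{Step}(2) applies at every stage.
\end{proof}

\subsection{Proofs of the lifting theorems}\label{ssMain}
\begin{proof}[Proof of Theorem \ref{MainLift}]
Over $\bar k$, give the canonical lifts their canonical rigidifications, which are Galois-invariant. By Propositions \ref{ModP2} and \ref{All}, $E_{\bar k}$ extends to a unique system of rigid equivalences $\bar E_n$.

Suppose that $\bar E_n$ descends to a lift $E_n$ of $E$ over $W_n(k)$. Then $\ob_1(E_n)=0$, as this can be checked over $\bar k$. The lifts of $\bar E_n$ form a torsor under $\HH^1(X)\otimes_k\bar k$, whose Galois-fixed points are the lifts of $E_n$. The unique rigid lift is such a fixed point. By induction we obtain a system $(E_n)$ over $W(k)$, and we let $E_{\can}$ be its algebraization. Its isomorphism class is determined by those of the $E_n$, since the automorphism groups $W_n^\times$ surject onto one another. Composites and transposes of rigid equivalences are rigid, so uniqueness gives the last assertion.
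\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTwo}]
Conditions (1) and (2) are equivalent by Proposition \ref{All}, and (2) and (3) by Proposition \ref{ModP2}. If $d\leq3$, then $\Sq^2$ vanishes on $H^{d-2}$ for degree reasons. For an ordinary abelian variety, $H^*(X,\F_2)$ is generated by classes of degree one and square zero, so $\Sq^2=0$ by the Cartan formula. In both cases the Wu classes vanish.
\end{proof}

\section{Fourier-Mukai partners of canonical lifts}\label{secFMP}
In this section $k$ is perfect of odd characteristic, $X$ is a Serre-Tate variety, and $X_n$ is the reduction of $X_{\can}$. We apply Theorem \ref{MainLift} only to autoequivalences of $X$.

\begin{Prop}\label{Surj}
Let $Y$ be smooth and projective and let $E:X\to Y$ be an equivalence. Then there is a smooth projective lift $\YY/W$ of $Y$ such that $E$ lifts to $X_{\can}\times_W\YY$.
\end{Prop}
\begin{proof}
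Let $H=(E^t\circ E)_{\can}$, with reductions $H_n$. By Theorem \ref{MainLift} we have $H^t\simeq H$. We construct by induction lifts $Y_n$ and $E_n:X_n\to Y_n$ with $E_n^t\circ E_n\simeq H_n$. By \eqref{dagger}, this condition says that
\begin{equation}\label{selfdual}
E_n^\vee[d]\simeq E_n\circ H_n^{-1}.
\end{equation}

Suppose that $Y_n$ and $E_n$ are given. Let $V\subset Y$ be open, and let $V'$ be a lift to $W_{n+1}$ of the corresponding open subscheme of $Y_n$. Composition with $E^{-1}$ identifies $\Ext^i_{X\times V}(E,E)$ with $\HH^i(V)$. So the obstruction to lifting $E_n$ over $X_{n+1}\times V'$ is a class $\xi_{V'}\in\HH^2(V)$. Dualizing a complex replaces its obstruction by minus the dual class, and the dual of the action of $\alpha\in\HH^2(V)$ is the action of $\iota\alpha$. Thus the left side of \eqref{selfdual} has obstruction $-\iota\xi_{V'}$. The right side has obstruction $\xi_{V'}$, because $H_n$ lifts. Therefore
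\begin{equation}\label{anti}
\iota\xi_{V'}=-\xi_{V'}.
\end{equation}

If $V$ is affine, then $\iota$ is the identity on $\HH^2(V)=\Gamma(V,\bigwedge^2T)$. As $p$ is odd, $E_n$ has a lift $E'$ over $V'$. Moreover $\HH^1(V)=\Gamma(V,T)$ is the group of infinitesimal automorphisms of $V'$, and it acts simply transitively on the isomorphism classes of such lifts $E'$. Hence for any two pairs $(V',E')$ there is exactly one isomorphism between the lifts $V'$ that matches the classes of the $E'$. By uniqueness, these isomorphisms satisfy the cocycle condition on an affine cover. They glue the $V'$ to a lift $Y_{n+1}$.

On $Y_{n+1}$ the local lifts of $E_n$ are isomorphic on overlaps. So the global obstruction has trivial components in $H^0(\bigwedge^2T)$ and $H^1(T)$, and lies in $H^2(Y,\OO_Y)$. There $\iota$ is the identity, so the obstruction vanishes by \eqref{anti}. Let $E_{n+1}$ be a lift.

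The kernel $G=E_{n+1}\circ H_{n+1}^{-1}\circ E_{n+1}^t$ lifts the identity of $Y_n$, so it has a class $\eta\in\HH^1(Y)$. Since $G^t\simeq G$, we have $\iota\eta=\eta$. Let $a$ be the lift of the identity with class $-\eta/2$. Replacing $E_{n+1}$ by $a\circ E_{n+1}$ replaces $G$ by $a\circ G\circ a^t\simeq\OO_\Delta$. This completes the induction.

Finally, let $L$ be ample on $Y$ and put $A=(E^{-1}\circ(L\otimes-)\circ E)_{\can}$. Applying $E_n\circ A_n\circ E_n^{-1}$ to $\OO_{Y_n}$ gives a compatible system of perfect complexes lifting $L$. These are line bundles, so $(Y_n)$ and $(E_n)$ algebraize.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainFMP}]
Proposition \ref{Surj} gives surjectivity. Let $\mathcal E:X_{\can}\to\YY$ and $\mathcal E':X_{\can}\to\YY'$ be equivalences, and suppose that the special fibers of $\YY$ and $\YY'$ are both identified with $Y$. Let $E,E'$ be the reductions. The kernel
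\[\mathcal E'\circ(E'^{-1}\circ E)_{\can}\circ\mathcal E^{-1}\]
on $\YY\times_W\YY'$ lifts $\OO_\Delta$. So it is a $W$-flat sheaf with support finite over $\YY$, and its pushforward to $\YY$ is a line bundle. Hence it is a line bundle on the graph of a morphism $\YY\to\YY'$. This morphism lifts the identity of $Y$, so it is an isomorphism.
\end{proof}

\section{Hilbert squares in characteristic two}\label{secHilb}
Let $k$ be algebraically closed of characteristic $2$, let $S$ be an ordinary K3 surface, and put $X=S^{[2]}$. The universal subscheme $Z\subset S\times X$ is the blow-up of $S\times S$ along the diagonal. Let $P\subset Z$ be the exceptional divisor, and let $\pi:Z\to S$ and $q:Z\to X$ be the projections. Put $\VV=q_*\OO_Z$. The subschemes supported at a fixed point of $S$ form a line $\ell\subset X$, and $\VV|_\ell\simeq\OO\oplus\OO(1)$.

\subsection{Ordinarity}
\begin{Lemma}\label{HilbOrd}
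The fourfold $X$ is a Serre-Tate variety with $H^*(X,\F_2)=\F_2[x]/(x^3)$, where $x$ has degree $2$. In particular $v_X=x$. Moreover $\dim H^1(X,T_X)=21$, the natural map $H^1(S,T_S)\to H^1(X,T_X)$ is injective, and $T_X\simeq\Omega^1_X$.
\end{Lemma}
\begin{proof}
The bundle $\omega_X$ is trivial by specialization from the Hilbert square of $S_{\can}$. Near a point of $q(P)$, choose \'etale coordinates $z,w$ on $S$ in which $Z$ has equations $z^2-az+b=0$ and $w=mz+c$. Then $a,b,c,m$ are \'etale coordinates on $X$, and $P\subset Z$ is cut out by $a$. The trace $q_*\OO_Z\to\OO_X$ has kernel $\OO_X$ and image the ideal $(a)$.

Let $\nu:S\times S\to\Sigma$ be the quotient by the exchange of factors, and let $J$ be the ideal of the image of the diagonal. On an affine open subset of $S$, symmetric tensors modulo traces are spanned by the elements $f\otimes f$. This gives exact sequences
\[0\to\OO_\Sigma\to\nu_*\OO_{S\times S}\xrightarrow{\tr}J\to0,\qquad0\to J\to\OO_\Sigma\to\OO_{S'}\to0,\]
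where $S'$ is the Frobenius twist of $S$. Let $h:X\to\Sigma$ be the Hilbert-Chow map, whose fibers have dimension at most one. The direct image of the ideal $(a)$ lies in $J$, so $\nu_*\OO_{S\times S}=Rh_*q_*\OO_Z$ surjects onto it. It follows that $Rh_*\OO_X=\OO_\Sigma$.

Let $x_1,x_2\in H^2(S\times S,\OO)$ be the pullbacks of the Frobenius-fixed generator of $H^2(S,\OO)$, and put $x=\tr x_1$. The long exact sequences give in turn $H^0(J)=0$, $H^1(\OO_\Sigma)=0$ and $H^1(J)=0$. So $H^2(\OO_\Sigma)$ embeds in the invariant line $k(x_1+x_2)$, and it is spanned by $x$. As $H^2(J)$ injects into $H^2(\OO_\Sigma)$, the trace surjects onto $H^2(J)$. Hence $H^3(\OO_\Sigma)=0$. The trace also surjects onto $H^4(\OO_\Sigma)=k$, so $x^2=\tr(x_1x_2)\neq0$. Thus $H^*(X,\OO)=k[x]/(x^3)$ with $x$ fixed by Frobenius. This gives $H^*(X,d\OO)=0$ and the description of $H^*(X,\F_2)$. The latter is concentrated in even degrees, so $H^4(X,\Z_2)$ is torsion-free.

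The traces of $dz$, $z\,dz$, $dw$, $z\,dw$ are
\[da,\qquad a\,da+db,\qquad a\,dm+m\,da,\qquad m(a\,da+db)+a^2dm+a\,dc.\]
They generate the same submodule as $da,db,a\,dm,a\,dc$. Restriction to $\Omega^1_{P/S}$ kills $da$ and $db$ and sends $dm,dc$ to $dm,z\,dm$. So there is an exact sequence
\[0\to q_*\pi^*\Omega^1_S\xrightarrow{\tr}\Omega^1_X\to q_*\Omega^1_{P/S}\to0.\]
The outer terms have cohomology only in degrees $1$ and $3$. For every $j$ we get
\begin{equation}\label{OneForms}
0\to H^1(S,\Omega^1)\otimes H^{j-1}(S,\OO)\to H^j(X,\Omega^1)\to H^j(P,\Omega^1)/H^j(S,\Omega^1)\to0,
\end{equation}
and the last term is $H^{j-1}(S,\OO)$.

On a variety with $H^*(d\OO)=0$, the inverse Cartier operator $\Omega^1\to\Omega^1/d\OO$ induces an endomorphism of $H^*(\Omega^1)$, which is bijective exactly when $H^*(d\Omega^1)=0$. It commutes with pullback. It also commutes with the trace of $q$, as one checks where $q$ is \'etale. It is bijective on the outer terms of \eqref{OneForms} because $S$ is ordinary. So $X$ is $2$-ordinary.

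The trace of a generator of $H^0(S,\Omega^2)$ is a $2$-form on $X$ that is nondegenerate outside $q(P)$, and hence everywhere since $\omega_X$ is trivial. The two symplectic forms identify the trace on $1$-forms with the natural map $q_*\pi^*T_S\to T_X$. The remaining claims now follow from \eqref{OneForms} with $j=1$.
\end{proof}

\subsection{The spherical twist}
Let $F:\Perf(S)\to\Perf(X)$ have kernel the ideal sheaf $\mathcal I$ of $Z$, with adjoints $F^R$ and $F^L=F^R[2]$. The next lemma is proved over $\mathbb C$ in \cite{Ad}. We adapt that calculation to characteristic $2$.

\begin{Lemma}\label{Twist}
The twist $T=\mathrm{cone}(FF^R\to\id)$ is an equivalence, and for $M\in\Perf(X)$,
\begin{equation}\label{rank}
\rk TM\equiv\rk M+\chi(\VV,M)\pmod2.
\end{equation}
\end{Lemma}
\begin{proof}
For sheaves $A,B$ on $S\times X$, pull them back to $S\times S\times X$ along the two projections, and let $[A,B]$ be the pushforward of $R\mathcal Hom(A,B)$ to $S\times S$. The kernel of $F^RF$ is $[\mathcal I,\mathcal I][2]$, and $[\mathcal I,\mathcal I]$ is the total complex of
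\begin{equation}\label{square}
[\OO_Z,\OO]\longrightarrow[\OO,\OO]\oplus[\OO_Z,\OO_Z]\longrightarrow[\OO,\OO_Z],
\end{equation}
with the middle term in degree zero.

The complex $[\OO,\OO]$ has cohomology sheaf $\OO$ in degrees $0,2,4$, and $[\OO,\OO_Z]$ has $\OO$ in degrees $0,2$. The map between them is an isomorphism in degrees $0$ and $2$, since $q^*x=x_1+x_2$. Dually, $[\OO_Z,\OO]$ has $\OO$ in degrees $2,4$, and maps isomorphically to $[\OO,\OO]$ in these degrees.

Next, $\OO_Z^\vee=\OO_Z(P)[-2]$. The scheme $Z\times_XZ$ is the union of the diagonal and the graph of the covering involution, which meet along $P$. So the pullback of $\OO_Z(P)$ to it is an extension of $\OO_Z(P)$ on the graph by $\OO_Z$ on the diagonal. Therefore $[\OO_Z,\OO_Z]$ has $\OO_\Delta$ in degree $4$, and an extension $\mathcal G$ of $\OO$ by $\OO_\Delta$ in degree $2$. In degree $2$, the composite $\OO\to\mathcal G\to\OO$ in \eqref{square} agrees with the composite through $[\OO,\OO]$, so it is an isomorphism. Thus the complexes of cohomology sheaves of \eqref{square} are exact except in the middle, where they give $\OO_\Delta$ in degrees $2$ and $4$.

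The unit $\id\to F^RF$ is nonzero, so it is an isomorphism on the cohomology sheaf of degree $0$. Its cone is $C=[-2]$. The natural map $F^R\to F^RFF^L\to CF^L=F^R$ is a scalar, because $\mathcal I$ is simple. If it were zero, $F^R\to F^RFF^L$ would factor through $F^L$. By the triangle identity the unit $\id\to F^RF$ would then be split surjective, which is false. So $F$ is spherical, and $T$ is an equivalence by the formal criterion of \cite[\S1]{Ad}, \cite{AL}.

For $N\in\Perf(S)$ we have $\rk FN=\chi(N)-2\rk N$. Also $\chi(F^RM)=\chi(F\OO_S,M)$ and $[F\OO_S]=2[\OO_X]-[\VV]$. This gives \eqref{rank}.
\end{proof}

\subsection{Proofs of the counterexamples}
\begin{Prop}\label{NoLift}
The autoequivalence $T$ does not lift to $X_{\can}$ modulo $4$.
\end{Prop}
\begin{proof}
The class $x$ acts as zero on $\OO_\ell$, so $T_*x$ acts as zero on $T\OO_\ell$. Since $\chi(\VV,\OO_\ell)=1$, the rank of $T\OO_\ell$ is odd by \eqref{rank}. The action of $x$ on $T\OO_\ell$ therefore has trace $x\neq0$. So $T_*v_X\neq v_X$, and Theorem \ref{MainTwo} applies.
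\end{proof}

\begin{Rem}
The construction of $T$ makes sense over $W$ on $(S_{\can})^{[2]}$. So in characteristic $2$ the Hilbert square of the canonical lift is not the canonical lift of the Hilbert square. If $A$ is an ordinary abelian variety, then $X\times A$ is a Serre-Tate variety with Wu class $x$, and the same proof applies to $T\boxtimes\id$ and $\OO_\ell\boxtimes\OO_A$. This gives counterexamples in every dimension $d\geq4$.
\end{Rem}

A general quartic containing a given line is smooth. It is also ordinary, because its Hasse invariant is the coefficient of the product of the four coordinates.

\begin{Prop}\label{NoInj}
If $S$ is an ordinary quartic containing a line $C$, then $X_{\can}$ has a relative Fourier-Mukai partner $\YY\not\simeq X_{\can}$ with special fiber $X$.
\end{Prop}
\begin{proof}
Let $L$ be the line bundle on $X$ that comes from $\Sigma$ and pulls back to $\OO(1)\boxtimes\OO(1)$. Put
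\[A=L\otimes-,\qquad G=T\circ A\circ T^{-1},\qquad y=T_*^{-1}x,\qquad\xi=A_*y-y.\]
We first show that $\xi$ is a nonzero element of $H^1(X,T_X)$ and that $G_*x=x+\xi$.

The equivalence $T$ preserves the Serre duality traces up to a constant. So there is $u\in k^\times$ such that
\begin{equation}\label{trace}
\tr(y^2|_M)=u\,\rk(TM)\,x^2\qquad\text{for all }M\in\Perf(X).
\end{equation}
On the plane $\Pi=C^{[2]}\subset X$ we have $L|_\Pi=\OO(1)$ and $\VV|_\Pi=\OO\oplus\OO(-1)$. Hence $\chi(\VV,\OO_\Pi(m))=(m+2)^2$. By \eqref{rank} and \eqref{trace}, the trace of $y^2$ on $\OO_\Pi(m)$ depends on $m$. Thus $\xi\neq0$.

By Serre duality, $\chi(\VV,L^m)=\chi(S,\OO(-m))^2=(2+2m^2)^2$ is even. If $y$ acts on $L^m$ by $t_mx$, then \eqref{rank} and \eqref{trace} give $t_m^2=u$. So $t_m$ is independent of $m$, and $\xi$ acts as zero on $\OO_X$. The class $\xi$ also vanishes on every open subset where $L$ is trivial. Hence $\rho(\xi)=0$ and $\xi$ acts as zero on $\OO_\ell$. In other words, $\xi$ lies in the subspace of $H^1(X,T_X)$ along which $\OO_\ell$ deforms.

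This subspace contains the $20$-dimensional space $H^1(S,T_S)$. It is not all of $H^1(X,T_X)$. Indeed, under $T_X\simeq\Omega^1_X$ the class $c_1(\VV)$ has nonzero restriction to $H^1(\ell,T_X|_\ell)=H^1(\ell,N_{\ell/X})$. So it obstructs the subscheme $\ell$, and also the sheaf $\OO_\ell$ because $H^1(\ell,\OO_\ell)=0$. By Lemma \ref{HilbOrd} we conclude that $\xi\in H^1(S,T_S)$. The kernel $T$ deforms along with $S$, so $T_*\xi=\xi$. Therefore $G_*x=T_*A_*y=x+\xi$.

Let $X_2$ be the canonical lift modulo $4$ and let $Y_2$ be its translate by $\xi$. For the canonical lifts, Proposition \ref{ModP2} gives $G_*\ob_1(G)=\xi$. So $G$ lifts to an equivalence $X_2\to Y_2$. Consequently $\per(Y_2)$ vanishes after projection to $\Lambda\otimes U_2$, as $\per(X_2)$ does. After this projection, $\per(Y_2)$ is $c(Y_2)\circ\det$. A $\Z_2$-linear map $\RG(X,\OO^\times)^\wedge\to\Lambda\otimes U_2[1-d]$, where $d=4$, is determined by its effect on $H^{d-1}(X,\Omega^1_{\log})$. Moreover $\det$ maps $\pi_{2-d}(\TC(X)/2)$ onto this group, by the Postnikov filtration. Hence $c(Y_2)$ vanishes after projection to $\Lambda\otimes U_2$, and it factors through $\Lambda\otimes\{\pm1\}$.

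By Theorem \ref{BT} and Lemma \ref{Rigid}, $Y_2$ extends to a rigidified formal lift $\YY$. By Proposition \ref{All}, $G$ lifts to compatible equivalences $G_n:X_n\to Y_n$. If $B$ is ample on $X$, then $B^2$ lifts to $Y_2$. So $G^{-1}\circ(B^2\otimes-)\circ G$ lifts to $X_2$, and then to $X_{\can}$ by Theorem \ref{MainTwo}. As in the proof of Proposition \ref{Surj}, it follows that $B^2$ lifts to $\YY$. Thus $\YY$ is projective and is a relative partner of $X_{\can}$.

Since $\xi\neq0$, Theorem \ref{BT} gives $c(Y_2)\neq0$. The vanishing of the period is invariant under isomorphisms of $W_2$-schemes, so $\YY\not\simeq X_{\can}$.
\end{proof}

\end{document}
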